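\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{{\noindent\it Proof. }}{\ $\Box$\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Li}{\mathcal L}
\newcommand{\Ll}{{\pounds}}
\newcommand{\Di}{\mathcal D^\alpha}
\newcommand{\De}{\mathcal{DE}^\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Cartan-Jacobi calculi and the parity\\ of graded Jacobi brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

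\begin{abstract}\noindent
Forms dual to first-order polydifferential operators are defined over an
arbitrary graded commutative algebra, and the Cartan-Jacobi calculi on them
are determined. This settles a problem left open by Grabowski and Marmo. The
answer depends on the parity of the degree. In even degree their Jacobi-Lie
differentials and homology operators exist with no smoothness assumption. In
odd degree there is no natural calculus unless all symmetric biderivations
vanish, but there is one with coefficients in any right module. All calculi
are classified for graded Jacobi algebroids whose anchor has no zeros. They
depend on a weight, which is free in even degree and equals 1 in odd degree.
Finally, the generating operators of the Koszul bracket are described for
every graded Jacobi algebra. For odd brackets they need not exist, and for the
Schouten-Jacobi bracket of a Jacobi algebroid with non-zero anchor none of
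them is invariant.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cartan calculus which lies behind the
homology of Jacobi structures. We ask over which graded algebras it exists,
and in how many ways. Both answers are governed by the parity of the degree of
the brackets.

\medskip
Let $\A$ be a unital $\Z^n$-graded commutative algebra with the sign rule
$ab=(-1)^{\langle|a|,|b|\rangle}ba$. A {\it graded Jacobi bracket} of degree
$\alpha\in\Z^n$ on $\A$ is a bilinear operation of degree $\alpha$ which is a
graded Lie bracket for the degrees shifted by $\alpha$, and a first-order
differential operator in each argument. A degree $\alpha$ is called {\it even}
or {\it odd} according to the parity of $\langle\alpha,\alpha\rangle$. A {\it
Jacobi algebroid} structure on a vector bundle $E$ over $M$ is a graded Jacobi
bracket of degree $-1$ on the Grassmann algebra $A(E)$ of multisections. It
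amounts to a Lie algebroid together with a 1-cocycle $\Phi$ \cite{IM,GM1}.

For a Jacobi algebroid, Grabowski and Marmo \cite{GM} introduced the
Jacobi-Lie differentials
\begin{equation}\label{gm}
\Ll^{\Phi,a}_X\mu=\Li_X\mu+(|\mu|+a)\,i_{i_\Phi X}\mu-(-1)^xx\,\Phi\wedge i_X\mu,
\qquad x=|X|-1,
\end{equation}
acting on forms $\mu\in A(E^*)$. These operators represent the
Schouten-Jacobi bracket and obey a Cartan identity with the contractions
\cite[Theorems 5 and 6]{GM}. So every Jacobi element $P$ gives homology
operators $\Ll^{\Phi,a}_P$, which generate the Koszul bracket of forms
\cite[Corollary 4]{GM}. The same paper constructs, for all $\A$ and $\alpha$,
the graded Jacobi algebra $\Di(\A)$ of first-order polydifferential operators,
which encodes the graded Jacobi brackets of degree $\alpha$ on $\A$. It ends
with the problem of finding the forms dual to $\Di(\A)$ and the Cartan-Jacobi
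calculus on them.

\medskip
In section 2 we define these forms, in a setting which also contains Jacobi
algebroids over graded algebras. In section 3 we determine all calculi for
$\Di(\A)$, with any coefficients and no assumption on $\A$ (Theorem
\ref{tD}). We also construct calculi for all graded Jacobi algebroids (Theorem
\ref{tA}). It turns out that the family (\ref{gm}) extends to every $\A$ when
$\alpha$ is even. When $\alpha$ is odd it extends only in a degenerate case,
which we identify exactly (Corollary \ref{nat}).

Section 4 contains the converse of Theorems 5 and 6 of \cite{GM}. If the
anchor has no zeros, every calculus comes from a cocycle with a weight
$\lambda$. All weights are allowed for even $\alpha$, and only $\lambda=1$ for
odd $\alpha$ (Theorem \ref{tC}). No locality or continuity is assumed. For an
ordinary Jacobi algebroid the calculi are thus parametrized by a closed 1-form
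$\omega$ and an invariant function $\lambda$, and (\ref{gm}) is the case
$\omega=a\Phi$, $\lambda=0$.

In section 5 we find the generating operators of the Koszul bracket for an
arbitrary graded Jacobi algebra (Theorem \ref{tG}). One would like to have a
canonical one, as in \cite{GM}. This is true for all even brackets and false
for odd ones (Theorem \ref{tI} and Corollary \ref{cI}).

\medskip
The homology operator of a Poisson manifold is due to Koszul \cite{Kz} and
Brylinski \cite{Br}, and its twists by the canonical line bundle appear in
\cite{ELW}. For Jacobi manifolds and algebroids see \cite{Va,LLMP,ILMP}.
Generating operators were identified with connections by Xu \cite{Xu} and with
right connections by Huebschmann \cite{Hu} (see also \cite{GMM}). Theorem
\ref{tG} is a graded form of this correspondence, in which the new feature is
the parity term. Rovi \cite{Ro} obtained the canonical right connection for
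ungraded Jacobi algebras, and graded jets of Jacobi algebras were considered by
Vitagliano \cite{Vi}. It is well known that, for an odd bracket on a
supermanifold, the divergence of hamiltonian vector fields is a second-order
operator \cite{KSM,KV}. The obstruction found below is an algebraic relative of
this fact. To our knowledge, the calculus for general $\Di(\A)$, its
obstruction and the classification have not appeared before.

\section{Polydifferential operators and forms}

The ground field $\K$ has characteristic 0. Commutators, derivations,
symmetric powers and homomorphisms are meant in the graded sense. We add one
coordinate to the grading and place $\A$, as well as all coefficient modules,
in the degrees $\Z^n\times\{0\}$.

Multilinear formulae will be written for arguments of degree 0 (the `even
rules' of \cite{DM}). To justify this, extend the scalars by infinitely many
free graded commuting parameters of each degree, and invert the even ones.
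A homogeneous argument acquires degree 0 when multiplied by a new parameter,
which is a unit if the argument is even. No linear relation is lost in this
way, and cancelling the parameters restores the Koszul signs. Symbols with a
prescribed degree, such as $e$ and $P$ below, keep it.

Fix $\alpha\in\Z^n$ and let $L=e\A$ be the free module on one generator of
degree $|e|=(-\alpha,-1)$. As in \cite{LOTV}, we treat $L$ as a line bundle.
Put
\[
\eps=(-1)^{\langle|e|,|e|\rangle}=
\begin{cases}-1&\text{if $\alpha$ is even,}\\ +1&\text{if $\alpha$ is odd.}\end{cases}
\]
The parity enters through the following rule. For every $\A$-bilinear map $b$
on $L$,
\begin{equation}\label{flip}
b(v,w)=\eps\,b(w,v).
\end{equation}
Indeed, $v=ef$ and $w=eg$ with $f,g$ of degree $-|e|$, so that $fg=\eps gf$.
A $\K$-linear map $T$ between $\A$-modules is {\it of first order} if
\[
T(fgv)=fT(gv)+gT(fv)-fgT(v).
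\]

Consider a graded commutative algebra $\C=\bigoplus_{k\ge0}\C_k$, where $k$ is
the last coordinate of the degree and $\C_0=\A$, with a graded Jacobi bracket
of degree $|e|$. Then $\G=e\C$, with $[eC,eD]=e\{C,D\}$, is a graded Lie
algebra whose bracket has degree 0. Put $\G_k=e\C_k$. The subalgebra $\G_0=L$
is abelian, and we write $\E$ for the subalgebra $\G_1$. The generalized
Leibniz rule becomes
\[
[X,CX']=H_X(C)X'+C[X,X'],\qquad X,X'\in\G,\ C\in\C,
\]
where $H_X$ is a derivation of $\C$. By the Jacobi identity $H$ is a
representation of $\G$. By skew-symmetry the map $X\mapsto H_X$ is of first
order over $\C$. We write $X(v)=[X,v]$ for $v\in L$. For $Y\in\E$, the {\it
anchor} $\rho_Y$ is the restriction of $H_Y$ to $\A$, and the cocycle $\Phi$
is defined by $Y(e)=\Phi(Y)e$.

We study two cases.
\begin{description}
\item{(D)} {\it Polydifferential operators.} Let $J$ be the module of first
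jets of $L$. It is generated by a $\K$-linear map $j:L\to J$ of degree 0,
subject only to $j$ being of first order. Put $\C_k=\Hom_\A(S^kJ,\A)$, with
the shuffle product. Then $\G_k$ is the space of symmetric maps $L^k\to L$ of
first order in each argument. It carries the Nijenhuis-Richardson bracket, for
which $X(v)$ is the insertion of $v$. Once $a\in\A$ is identified with $ea$,
this is the graded Jacobi algebra $\Di(\A)$ of \cite[Theorems 9 and 10]{GM}.
\item{(A)} {\it Graded Jacobi algebroids.} Here $\C_1$ is a finitely generated
projective $\A$-module, $\C=S_\A\C_1$, and the bracket is any graded Jacobi
bracket of degree $|e|$. Put $J=\Hom_\A(\C_1,\A)$ and define $j:L\to J$ by
$y(jv)=-H_v(y)$ for $y\in\C_1$.
\end{description}
In both cases $\C_k=\Hom_\A(S^kJ,\A)$ and $j$ is of first order. If
$\iota_\xi$ denotes the insertion of $\xi\in J$, then
\begin{equation}\label{Hv}
H_v=-\iota_{jv},\qquad (Cw)(v)=(\iota_{jv}C)\,w .
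\end{equation}
The element $d_vf=j(fv)-f\,jv$ is $\A$-linear in $v$ and a derivation in $f$.
For $y\in\C_1$, (\ref{Hv}) gives $\rho_{yw}(f)\,v=y(d_vf)\,w$, so by
(\ref{flip})
\begin{equation}\label{anch}
y(d_vf)=\eps\,\rho_{yv}(f).
\end{equation}
Put $N_{f,Y}=fH_Y-H_{fY}$ for $Y\in\E$. Since $H$ is of first order,
\begin{equation}\label{N}
N_{f,yv}=y\,\iota_{d_vf},\qquad [fY,X]=f[Y,X]-N_{f,Y}X,
\end{equation}
where $N_{f,Y}(Cw)=N_{f,Y}(C)w$. Thus $N_{f,Y}$ is an $\A$-linear derivation
of $\C$, depending $\A$-linearly on $Y$.

\medskip\noindent
{\bf Definition.} The {\it $p$-forms} with coefficients in an $\A$-module $V$
are the elements of $\Omega^p(V)=S^p_\A J\otimes_\A V$. We put
$\Omega(V)=\bigoplus_p\Omega^p(V)$ and $\Omega=\Omega(\A)$. The {\it
contraction} with $C\in\C_k$ is
\[
i_C(\xi_1\cdots\xi_p\,m)=\sum_{|I|=k}C(\xi_I)\,\xi_{I'}\,m ,
\]
where $I\subset\{1,\dots,p\}$ and $I'$ is the complement of $I$.

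\medskip\noindent
We have $i_Ci_D=i_{CD}$ and $[i_C,\xi]=i_{\iota_\xi C}$.

\medskip\noindent
{\bf Example 1.} An ordinary Jacobi algebroid $(E,\Phi)$ gives two instances
of (A) over $\A=C^\infty(M)$. For $\alpha=0$ we take $\C=A(E)$ with the
Schouten-Jacobi bracket. Then $\Omega=A(E^*)$, and $j$ is the differential
$f\mapsto df+f\Phi$. For $\alpha=1$ we put $\Sec(E)$ in degree $(1,1)$. Then
$\C$ consists of the fibrewise polynomial functions on $E^*$, with the linear
Jacobi bracket of \cite[section 2]{GM}, and $\Omega=\Sec(SE^*)$.

\section{Cartan-Jacobi calculus and parity}

{\bf Definition.} A {\it Cartan-Jacobi calculus} on $\Omega(V)$ is a
$\K$-linear degree-preserving map $\Ll:\G\to\End_\K\Omega(V)$ such that
\begin{description}
\item{(C1)} $[\Ll_X,\Ll_{X'}]=\Ll_{[X,X']}$,
\item{(C2)} $[\Ll_X,i_C]=i_{H_XC}$,
\item{(C3)} $\Ll_v$ is the multiplication by $jv$, for $v\in L$.
\end{description}

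\noindent
For $X\in\G_k$ the operator $\Ll_X$ maps $p$-forms to $(p-k+1)$-forms. The
operators (\ref{gm}), multiplied by $(-1)^{x(x-1)/2}$, form a calculus.
Conditions (C1) and (C2) are then Theorems 5 and 6 of \cite{GM}. (In the arXiv
text of Theorem 6 the factor $(-1)^x$ should be dropped, as the case $Y=1$
shows.)

By an {\it action} on $V$ we mean a degree-preserving Lie algebra homomorphism
$\nabla:\E\to\End_\K V$ with $[\nabla_Y,f]=\rho_Y(f)$. Every calculus
restricts to an action on $V=\Omega^0(V)$. A {\it constant} is an element of
$\A$ of degree 0 which is annihilated by all $\rho_Y$. An action has {\it
weight} $\lambda$ if $\lambda$ is a constant and
\[
\nabla_{fY}=f\nabla_Y+\lambda\,\rho_Y(f).
\]
Weight 0 means that $V$ is a left module over the Lie-Rinehart algebra
$(\A,\E)$. Weight 1 means that $m\cdot Y=-\nabla_Ym$ makes it a right module.
The Lie derivative of $\lambda$-densities has weight $\lambda$.

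For $Z\in\G_2$ put
\[
\Lambda_Z(f,g;v)=\rho_{Z(fv)}(g)-f\rho_{Z(v)}(g).
\]
This is $\A$-linear in $v$ and a derivation in $f$ and in $g$. Writing
$Z(v,w)=Z(v)(w)$, which is symmetric, we have
\begin{equation}\label{Lam}
\Lambda_Z(f,g;v)\,w=Z(fv,gw)-gZ(fv,w)-fZ(v,gw)+fgZ(v,w).
\end{equation}
Hence (\ref{flip}) gives $\Lambda_Z(f,g;v)=\eps\Lambda_Z(g,f;v)$. The {\it
anomaly} of an action is the family of operators on $V$
\[
T_Z(f,g,v)=\nabla_{Z(fgv)}-\nabla_{Z(gv)}\circ f-\nabla_{Z(fv)}\circ g
+\nabla_{Z(v)}\circ fg .
\]

\begin{lemma}\label{anom}
The action of a calculus has zero anomaly. For an action of weight $\lambda$,
\begin{equation}\label{an}
T_Z(f,g,v)=(\lambda-1)(1+\eps)\,\Lambda_Z(f,g;v).
\end{equation}
\end{lemma}
\begin{pf}
In a calculus $\Ll_Z$ vanishes on $V$, so (C1) and (C3) give
$\Ll_Z(jv\,m)=\nabla_{Z(v)}m$. Applying $\Ll_Z$ to the relation
\[
j(fgv)\,m-j(gv)\,fm-j(fv)\,gm+jv\,fgm=0
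\]
we get $T_Z(f,g,v)m=0$.

For weight $\lambda$ we have
$\nabla_{fY}-\nabla_Y\circ f=(\lambda-1)\rho_Y(f)$. As
$Z(fgv)=fZ(gv)+gZ(fv)-fgZ(v)$, the anomaly is $\lambda-1$ times
\[
\rho_{Z(gv)}(f)+\rho_{Z(fv)}(g)-\rho_{Z(v)}(fg)
=\Lambda_Z(g,f;v)+\Lambda_Z(f,g;v),
\]
and (\ref{an}) follows.
\end{pf}

\begin{theorem}\label{tD}
In case {\rm(D)}, for all $\A$, $\alpha$ and $V$, restriction to $V$ is a
bijection between the calculi on $\Omega(V)$ and the actions with zero anomaly.
The calculus is given, for $X\in\G_k$, by
\begin{equation}\label{form}
\Ll_X(jv_1\cdots jv_p\,m)=\sum_{|I|=k}j(X(v_I))\,jv_{I'}\,m
+\sum_{|I|=k-1}jv_{I'}\,\nabla_{X(v_I)}m .
\end{equation}
\end{theorem}
\begin{pf}
The forms $jv_1\cdots jv_p\,m$ span $\Omega(V)$. In a calculus
$[\Ll_X,jv]=\Ll_{X(v)}$, and $\Ll_X$ vanishes on $V$ for $k\ge2$. This gives
(\ref{form}), so the restriction is injective.

Conversely, take an action with zero anomaly. Extend it to
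$\G_{\ge1}$ by zero on the ideal $\G_{\ge2}$, and let $F(V)$ be the induced
$\G$-module. By the Poincar\'e-Birkhoff-Witt theorem \cite{Sc},
$F(V)=S_\K(L)\otimes_\K V$. Denote by $\hat v$ the generator of $S_\K(L)$
which corresponds to $v$. The substitution $\hat v\mapsto jv$ maps $F(V)$ onto
$\Omega(V)$. Its kernel $K$ is generated over $S_\K(L)$ by the elements
\[
r(f,g,v,m)=\widehat{fgv}\;m-\widehat{gv}\;fm-\widehat{fv}\;gm+\hat v\;fgm .
\]
We claim that $K$ is a $\G$-submodule. Since $X\hat v=\hat vX+X(v)$ on $F(V)$,
it suffices to show that $Xr\in K$ for $X\in\G_k$. This is clear for $k=0$,
and $Xr=0$ for $k\ge3$ by degree. For $Y\in\E$ the Leibniz rules give
\begin{align*}
Yr(f,g,v,m)={}&r(\rho_Yf,g,v,m)+r(f,\rho_Yg,v,m)\\
&+r(f,g,Y(v),m)+r(f,g,v,\nabla_Ym)\in K .
\end{align*}
For $Z\in\G_2$ we have $Zr=T_Z(f,g,v)m=0$. So $\G$ acts on $\Omega(V)$, and
(C1) and (C3) hold.

To prove (C2), put $Q(X,C)=[\Ll_X,i_C]-i_{H_XC}$ for $X\in\G_k$, $C\in\C_l$.
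By (\ref{Hv}) we have $Q(v,C)=0$, and the Jacobi identity then gives
\[
[jv,Q(X,C)]=Q([v,X],C)+Q(X,H_vC).
\]
By induction on $k+l$, the operator $Q(X,C)$ commutes with all $jv$. So it
suffices to see that it vanishes on $V$. For $k+l\ge2$ this holds by degree,
and for $k=0$ we know it. For $(k,l)=(1,0)$ it is the rule
$[\nabla_Y,f]=\rho_Y(f)$.
\end{pf}

\noindent
For an algebroid the forms need not be generated by $j(L)$, and a different
construction is needed.

\begin{theorem}\label{tA}
Let $\nabla$ be an action of weight $\lambda$ on $V$, and suppose that
$\alpha$ is even or that $\lambda=1$. Then, in both cases {\rm(D)} and
{\rm(A)}, $\nabla$ extends to a calculus on $\Omega(V)$.
\end{theorem}
\begin{pf}
Case (D) follows from Theorem \ref{tD} and (\ref{an}). Consider case (A). For
$Y\in\E$ let $\Li_Y$ be the derivation of $\Omega$ which equals $\rho_Y$ on
$\A$ and is dual to $H_Y$ on $J$:
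\[
y(\Li_Y\xi)=\rho_Y(y(\xi))-(H_Yy)(\xi).
\]
Put $\Ll_Y=\Li_Y\otimes1+1\otimes\nabla_Y$ and $\Ll_v=jv$. As $H$ is a
representation, (C1) and (C2) hold for $X,X'\in L\oplus\E$. Dualizing
(\ref{N}) we get, for $Y=yv$,
\begin{equation}\label{fY}
\Ll_{fY}-f\Ll_Y=(d_vf)\,i_y+\lambda\rho_Y(f).
\end{equation}

Put $\Theta(C,D;X)=H_{CX}D-CH_XD$. This is $\C$-linear in $X$ and a derivation
in $C$ and in $D$, and
\[
\Theta(C,D;X)X'=[CX,DX']-D[CX,X']-C[X,DX']+CD[X,X'].
\]
Skew-symmetry and (\ref{flip}), applied to $e\C$, give
$\Theta(C,D;X)=-\eps\Theta(D,C;X)$. Let $\kappa=1-\eps\lambda$. By hypothesis
$\eps=-1$ or $\kappa=0$, so $\kappa\Theta$ is symmetric in $C,D$. We shall
extend $\Ll$ to $\G$ in such a way that
\begin{equation}\label{prod}
\Ll_{CDX}-i_C\Ll_{DX}-i_D\Ll_{CX}+i_{CD}\Ll_X=\kappa\,i_{\Theta(C,D;X)} .
\end{equation}
For $(C,D,X)=(f,g,v)$ both sides vanish. For $(C,D,X)=(f,y,v)$ and $Y=yv$, the
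left-hand side is $(\lambda-\eps)\rho_Y(f)$ by (\ref{fY}) and (\ref{anch}). The
right-hand side is the same, since
$\Theta(f,y;v)=-y(d_vf)=-\eps\rho_Y(f)$.

Let $\W$ be the space $\End_\K\Omega(V)$, with degrees shifted by $|e|$. It is
a $\C$-module through left composition with contractions. Since $\kappa\Theta$
is a symmetric biderivation, the product
\[
(C,T)(D,T')=\bigl(CD,\ i_CT'+i_DT+\kappa\,i_{\Theta(C,D;e)}\bigr)
\]
makes $\C\oplus\W$ a commutative associative algebra. For $C$ in $\A$ or in
$\C_1$ put $\theta(C)=\Ll_{Ce}-i_C\Ll_e$. The two cases of (\ref{prod}) just
checked say that $C\mapsto(C,\theta(C))$ is an algebra homomorphism on $\A$
and is $\A$-linear on $\C_1$. It therefore extends to an algebra homomorphism
on $\C=S_\A\C_1$, and we define $\Ll_{Ce}=i_C\Ll_e+\theta(C)$ for all $C$. For
$X=C'e$ the left-hand side of (\ref{prod}) is then the contraction with
\[
\kappa\bigl(\Theta(C,DC';e)-D\Theta(C,C';e)\bigr)=\kappa\,\Theta(C,D;X),
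\]
so (\ref{prod}) holds in general.

As $\C$ is generated by $\A$ and $\C_1$, a map on $\G$ which is of first order
over $\C$ and vanishes on $L\oplus\E$ is zero. We apply this repeatedly.
First, it gives $H_X\kappa=0$ for all $X$. Next, the commutator of
(\ref{prod}) with $i_{D'}$ shows that $X\mapsto[\Ll_X,i_{D'}]-i_{H_XD'}$ is of
first order, which proves (C2).

Finally, put $R(X',X)=[\Ll_{X'},\Ll_X]-\Ll_{[X',X]}$. Take the commutator of
$\Ll_{X'}$ with (\ref{prod}), and use (C2) together with
\[
H_{X'}\Theta(C,D;X)=\Theta(H_{X'}C,D;X)+\Theta(C,H_{X'}D;X)+\Theta(C,D;[X',X]).
\]
The terms without $R$ cancel by three further instances of (\ref{prod}). What
remains says that $R(X',\cdot)$ is of first order. So $R(X',\cdot)=0$ for
$X'\in L\oplus\E$. By skew-symmetry every $R(X',\cdot)$ vanishes on
$L\oplus\E$, hence everywhere. This is (C1).
\end{pf}

For a constant $a$, the formula $\nabla^a_Y=\rho_Y+a\Phi(Y)$ defines an action
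of weight 0 on $\A$. If $\alpha$ is even, it extends to a calculus $\Ll^a$ on
$\Omega$. For an ordinary Jacobi algebroid $\nabla^a$ is the action which
underlies (\ref{gm}).

In case (D), the derivations of $\A$ are the elements $Y\in\E$ with $Y(e)=0$.
Let us call a calculus on $\Omega$ {\it natural} if every derivation acts on
$\Omega^0=\A$ as itself, i.e. $\nabla_Y=\rho_Y$. As in \cite{GM}, let
$\De_2(\A)$ be the module of those $Z\in\G_2$ for which $Z(e)=0$. For odd
$\alpha$ these are the graded symmetric biderivations.

\begin{corollary}\label{nat}
The algebra $\Di(\A)$ has a natural calculus if and only if $\alpha$ is even
or $\De_2(\A)=0$.
\end{corollary}
\begin{pf}
For even $\alpha$ the calculi $\Ll^a$ are natural. Let $\alpha$ be odd and
$Z\in\De_2(\A)$. All $Z(v)$ are derivations, so in a natural calculus $T_Z$ is
the same as for the action $\rho$. By Lemma \ref{anom} we get
$-2\Lambda_Z=T_Z=0$, and (\ref{Lam}) with $v=w=e$ gives $Z=0$.

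Conversely, for any $Z\in\G_2$ the map $(fe,ge)\mapsto\Lambda_Z(f,g;e)e$
belongs to $\De_2(\A)$. If this module is zero, then $\nabla^a$ has zero
anomaly and Theorem \ref{tD} applies.
\end{pf}

\noindent
In particular, for odd $\alpha$ there is no natural calculus over
$C^\infty(M)$ or $A(E)$ when $\dim M>0$.

\medskip\noindent
{\bf Remark.} For even $\alpha$, in case (D), the calculus $\Ll^a$ is given by
a homotopy formula. The derivation of $F(\A)$ with $f\mapsto d_wf$ and
$\hat v\mapsto0$, taking values in $\Omega$, maps $r(f,g,v,1)$ to
$-(1+\eps)\,d_wf\,d_vg=0$. So there is a derivation $d$ of $\Omega$ with
$df=d_ef$ and $d(jv)=0$. Put $d^a=d+a\,je$. Then
\[
d^{a-1}d^a=0,\qquad \Ll^a_{Ce}=d^{a+1}i_C-i_C\,d^a .
\]
Both identities hold on $\Omega^0$, by (\ref{anch}) and the equalities
$d(d_ef)=je\cdot d_ef$ and $\Phi(ye)=-y(je)$. They pass to all forms by taking
commutators with $jv$. For odd $\alpha$ the factor $1+\eps$ does not vanish.
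This is why the gauging of the exterior derivative used in \cite{GM} is not
available there.

\section{Classification of calculi}

We say that {\it the anchor has no zeros} if there are finitely many even
homogeneous elements $Y_i\in\E$ and $f_i\in\A$ such that
\begin{equation}\label{H}
\sum_is_i=1,\qquad\text{where}\quad s_i=\rho_{Y_i}(f_i).
\end{equation}
We may assume that the $s_i$ have degree 0. After rescaling by invertible
parameters, $Y_i$ and $f_i$ have degree 0 as well. For every $l$, the powers
$s_i^l$ generate the unit ideal.

For an ordinary Jacobi algebroid, (\ref{H}) holds exactly when the anchor is
non-zero on every fibre. For $\Di(\A)$ it holds if $\A=A(E)$ with $\dim M>0$,
and also if $\A$ is free with at least one even generator.

An action on $\A$ has the form $\nabla_Y=\rho_Y+c(Y)$, where $c:\E\to\A$ is a
$\K$-linear cocycle:
\[
c([U,Y])=\rho_Uc(Y)-\rho_Yc(U).
\]
For ungraded Lie algebras of vector fields such cocycles were determined in
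\cite{DWL,Sk}. The following direct argument allows a grading and a kernel of
the anchor.

\begin{lemma}\label{wt}
If the anchor has no zeros, then every action on $\A$ has a weight.
\end{lemma}
\begin{pf}
Put $\beta(f,Y)=c(fY)-fc(Y)$ and
$\gamma(f,g,Y)=\beta(f,gY)-g\beta(f,Y)$. By definition
$\beta(gh,Y)=\beta(g,hY)+g\beta(h,Y)$. The cocycle condition for the pairs
$(U,fY)$ and $(U,Y)$ gives
\begin{equation}\label{inv}
\rho_U\beta(f,Y)=\beta(\rho_Uf,Y)+\beta(f,[U,Y]).
\end{equation}
Replace $U$ by $gU$ and subtract $g$ times (\ref{inv}). The result is
\begin{equation}\label{key}
\beta(g,\rho_U(f)Y)-\beta(f,\rho_Y(g)U)+\gamma(f,g,[U,Y])=0 .
\end{equation}
The first two terms take the same values on the pairs $(U,hY)$ and $(hU,Y)$.
Hence $\gamma(f,g,\cdot)$ vanishes on
\[
[U,hY]-[hU,Y]=\rho_U(h)Y+\rho_Y(h)U .
\]
These elements span a submodule of $\E$. It contains $2s_iY_i$ and
$s_iY+\rho_Y(f_i)Y_i$, hence also $s_i^2Y$, for all $i$ and $Y$. So it is the
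whole of $\E$, and $\gamma=0$.

Now (\ref{key}) reads $\rho_U(f)\beta(g,Y)=\rho_Y(g)\beta(f,U)$. By (\ref{H})
we get $\beta(g,Y)=\lambda\rho_Y(g)$ with $\lambda=\sum_i\beta(f_i,Y_i)$.
Then (\ref{inv}) becomes $\rho_U(\lambda)\rho_Y(f)=0$, so $\lambda$ is a
constant.
\end{pf}

\begin{lemma}\label{uniq}
In case {\rm(A)}, two calculi on $\Omega$ are related by
$\Ll'_X=\Ll_X+i_{b(X)}$, where $b(\G_k)\subset\C_{k-1}$. If the anchor has no
zeros and the calculi have the same action, then $b=0$.
\end{lemma}
\begin{pf}
Let $X\in\G_k$. By (C2) the operator $\Ll'_X-\Ll_X$ commutes with all
contractions. Its restriction to $\Omega^{k-1}$ is an $\A$-linear map to $\A$,
i.e. an element $b(X)\in\C_{k-1}$. Forms of a given degree are separated by
their full contractions, so $\Ll'_X-\Ll_X=i_{b(X)}$. By (C1) and (C2),
\[
b([X,X'])=H_Xb(X')-H_{X'}b(X).
\]

If the actions agree, $b$ vanishes on $L\oplus\E$. Let $k\ge2$, assume that
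$b=0$ on $\G_l$ for $l<k$, and take $X\in\G_k$. The cocycle condition gives
$H_vb(X)=0$ and $b([Y,X])=H_Yb(X)$. The first equality implies
$N_{f,Y}b(X)=0$, by (\ref{Hv}) and (\ref{N}). Hence
$b([fY,X])=f\,b([Y,X])$. Writing $b_f(X)=b(fX)-fb(X)$, we can state this as
\begin{equation}\label{bf}
b_f([Y,X])=b(N_{f,Y}X).
\end{equation}
The right-hand side takes the same value on the pairs $(Y,gX)$ and $(gY,X)$.
So $b_f$ vanishes on the submodule $\G_k'$ spanned by the elements
\[
[Y,gX]-[gY,X]=\bigl(N_{g,Y}+\rho_Y(g)\bigr)X .
\]

We show that $\G'_k=\G_k$. Let $N=N_{f_i,Y_i}$. On $\E$ we have
$NY=\rho_Y(f_i)Y_i$, so $N^2=s_iN$ on $\C_1$. On the $k$-th tensor power of
$\C_1$, the derivation $N$ is a sum of $k$ commuting operators satisfying this
equation. Therefore $N$ is annihilated on $\G_k$ by the polynomial
$q(t)=\prod_{m=0}^k(t-ms_i)$. As $t+s_i$ divides $q(t)-q(-s_i)$, we obtain
\[
(k+1)!\,s_i^{k+1}\G_k\subset(N+s_i)\G_k\subset\G_k' .
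\]
So $\G_k'=\G_k$ by (\ref{H}), and $b_f=0$ on $\G_k$.

Now (\ref{bf}) shows that $b$ vanishes on every $N_{f,Y}\G_k$. For
$y,z\in\C_1$, (\ref{N}) and (\ref{anch}) give
\[
N_{f,zv}(yz^{k-1})-\tfrac{k-1}{k}\,N_{f,yv}(z^k)=\eps\,\rho_{yv}(f)\,z^k .
\]
By polarization and (\ref{H}), the submodules $N_{f,Y}\G_k$ span $\G_k$. Thus
$b=0$ on $\G_k$, and the lemma follows by induction.
\end{pf}

\begin{theorem}\label{tC}
Suppose, in case {\rm(D)} or {\rm(A)}, that the anchor has no zeros. Then the
calculi on $\Omega$ correspond bijectively, through
$\Ll_Y|_\A=\rho_Y+c(Y)$, to the cocycles $c:\E\to\A$ of degree 0 such that
\[
c(fY)=fc(Y)+\lambda\rho_Y(f).
\]
Here $\lambda$ is an arbitrary constant if $\alpha$ is even, and $\lambda=1$
if $\alpha$ is odd.
\end{theorem}
\begin{pf}
Each such cocycle gives a calculus by Theorem \ref{tA}. A calculus is
determined by its action, by Theorem \ref{tD} and Lemma \ref{uniq}, and this
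action has a weight $\lambda$ by Lemma \ref{wt}.

Let $\alpha$ be odd. Then $e$ is even and we may rescale it to degree 0. Write
$Y_i=y_ie$ and take $Z=y_i^2e$. By (\ref{Hv}) and (\ref{anch}),
$Z(v)=2y_i(jv)Y_i$ and $\Lambda_Z(f_i,f_i;e)=2s_i^2$. Lemma \ref{anom} gives
$(\lambda-1)s_i^2=0$ for all $i$, so $\lambda=1$.
\end{pf}

\begin{corollary}\label{cC}
\begin{description}
\item{(i)} Let $(E,\Phi)$ be an ordinary Jacobi algebroid with nowhere
vanishing anchor $\rho$, and fix a positive density on $M$. The calculi on
$A(E^*)$ correspond bijectively to the pairs of a closed form
$\omega\in\Sec(E^*)$ and a function $\lambda$ constant along the anchor, by
\[
\nabla_Y=\rho(Y)+\omega(Y)+\lambda\dv\rho(Y).
\]
The calculi on $\Sec(SE^*)$ correspond to the pairs with $\lambda=1$.
\item{(ii)} Let $\A=A(E)$ for a vector bundle $E$ over a connected manifold
$M$ of positive dimension, and let $Z^1(M)$ be the space of closed 1-forms.
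The calculi of $\Di(\A)$ on $\Omega$ are parametrized by $\R^2\times Z^1(M)$
for even $\alpha$, and by $\R\times Z^1(M)$ for odd $\alpha$.
\item{(iii)} If $\alpha$ is even and the anchor of $\Di(\A)$ has no zeros,
then the calculi $\Ll^a$ are its only natural calculi.
\end{description}
\end{corollary}
\begin{pf}
In (i), $\dv\circ\rho$ is a cocycle of weight 1. So $c-\lambda\dv\circ\rho$ is
an $\A$-linear cocycle, i.e. a closed form.

In (ii), positive densities on $M$ and on the fibres of $E$ give a Berezinian
volume of $\A$, defined locally up to sign. Its divergence is again a cocycle
of weight 1 (cf. \cite{KSM}). The constants are the real numbers. Since $\E$
is the sum of the derivations and of the multiples of the identity $I$, an
$\A$-linear cocycle of degree 0 is $a\Phi$, with $a\in\R$, plus a closed
1-form of degree 0. The latter is a form on $M$.

In (iii), $c$ vanishes on the derivations, so $\lambda=0$ and $c=a\Phi$ with
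$a=c(I)$. As $I$ is central in $\E$, the cocycle condition shows that $a$ is a
constant.
\end{pf}

\noindent
For $\A=A(E)$ the algebra $\Di(\A)$ belongs to both cases. In case (D) its
forms are algebraic and in case (A) they are smooth. Theorem \ref{tC} gives
the same list of calculi for both.

\medskip\noindent
{\bf Example 2.} The assumption on the anchor cannot be dropped. Take the
trivial line bundle over $\R$, spanned by $Y$, with
$\rho(Y)=x\partial_x$, $\Phi=0$ and $\alpha=0$. Here $\G=L\oplus\E$. Adding the
number $u(0)$ to the Lie derivative along $uY$ gives a calculus. It is not
local, so it has no weight.

\section{Generating operators and homology}

A {\it Jacobi element} is an odd element $P\in\G_2$ with $[P,P]=0$. By (C1),
$\Ll_P^2=0$ in any calculus. So Theorem \ref{tA} gives a homology operator on
$\Omega(V)$ for actions of any weight if $\alpha$ is even, and for right
modules if $\alpha$ is odd.

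In case (A), for $V=\A$, formula (\ref{prod}) shows that $\Ll_P$ has order at
most 2. By Koszul's lemma \cite{Kz} it generates a Gerstenhaber bracket on
$\Omega$. This bracket does not depend on the calculus, because by Lemma
\ref{uniq} two of the operators $\Ll_P$ differ by a derivation. This extends
\cite[Corollary 4]{GM} to all graded Jacobi algebroids. For odd $\alpha$ it
requires a right module structure on $\A$.

From now on we are in case (D), and $\A$ carries a graded Jacobi bracket of
degree $\alpha$. The corresponding Jacobi element is $P(ea,eb)=e\{a,b\}$
\cite[Theorem 11]{GM}. Its degree is $(2\alpha,1)$.

We first define the Koszul bracket without using a calculus. Let
$F=S_\K(L)\otimes_\K\A$ be the $\G$-module induced from the action $\rho$, as
in the proof of Theorem \ref{tD}. It is an algebra, and $\Omega=F/K$, where
the ideal $K$ is generated by the elements $r=r(f,g,v,1)$. The element $P$
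acts on $F$ by the operator $\partial_0$ given by (\ref{form}) with $\hat v$
in place of $jv$. This operator has order at most 2, and $\partial_0^2=0$. Its
defect
\[
B(\mu,\nu)=\partial_0(\mu\nu)-\partial_0(\mu)\nu-\mu\,\partial_0(\nu)
\]
is a symmetric biderivation, with
\[
B(f,g)=0,\qquad B(\hat v,f)=\rho_{P(v)}(f),\qquad
B(\hat v,\hat w)=\widehat{P(v,w)} .
\]
We have $B(h,r)=0$ for $h\in\A$, because $v\mapsto\rho_{P(v)}$ is of first
order. Also $B(\hat w,\cdot)$ is the action of $P(w)\in\E$, which preserves
$K$. So $B$ descends to $\Omega$, whatever the parity of $\alpha$. Up to the
usual sign it is a Gerstenhaber bracket, the {\it Koszul bracket}.

A {\it generating operator} is an operator $\partial$ on $\Omega$, of the same
degree as $P$, such that
\[
\partial(\mu\nu)=\partial(\mu)\nu+\mu\,\partial(\nu)+B(\mu,\nu).
\]
By (\ref{form}), $\Ll_P$ is a generating operator for every calculus on
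$\Omega$.

\begin{theorem}\label{tG}
For any graded Jacobi algebra, the assignment
$\partial\mapsto\delta=\partial\circ j$ is a bijection between the generating
operators and the $\K$-linear maps $\delta:L\to\A$ of degree $|P|$ such that
\begin{equation}\label{sym}
\delta(fgv)-f\delta(gv)-g\delta(fv)+fg\,\delta(v)=(1+\eps)\,\Lambda_P(f,g;v).
\end{equation}
Moreover, $\partial^2=0$ if and only if
\begin{equation}\label{flat}
\delta(P(v,w))+\rho_{P(v)}\delta(w)+\rho_{P(w)}\delta(v)=0 .
\end{equation}
\end{theorem}
\begin{pf}
A generating operator vanishes on $\A$ by degree, so it is determined by
$\delta$. Given any $\delta$, let $D_\delta$ be the $\A$-linear derivation of
$F$ with $D_\delta\hat v=\delta(v)$. The only candidate is the operator induced
by $\partial=\partial_0+D_\delta$. We have
\[
\partial(r\mu)=\partial(r)\mu+r\,\partial(\mu)+B(r,\mu),
\]
and the last two terms lie in $K$. Since $\partial r\in\A$ and $K\cap\A=0$,
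the operator descends to $\Omega$ exactly when all $\partial r$ vanish. By
(\ref{an}) with $\lambda=0$ we have $\partial_0r=-(1+\eps)\Lambda_P(f,g;v)$,
while $D_\delta r$ is the left-hand side of (\ref{sym}). This proves the first
statement.

As $\partial_0^2=D_\delta^2=0$, the operator
$\partial^2=[\partial_0,D_\delta]$ has order at most 2. It lowers the degree
of forms by 2, so it is determined by its values on the products
$\hat v\hat w$. Now
\[
\partial(\hat v\hat w)=\delta(v)\hat w+\delta(w)\hat v+\widehat{P(v,w)} .
\]
Apply $\partial$ once more. The two products of the odd elements $\delta(v)$
and $\delta(w)$ cancel, and we are left with the left-hand side of
(\ref{flat}).
\end{pf}

\noindent
For even $\alpha$ we can always take $\delta=0$. This gives the
Lichnerowicz-Jacobi homology operator $\Ll^0_P$ of the graded Jacobi algebra.
For odd $\alpha$, (\ref{sym}) asks for a second-order operator on $\A$ with a
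prescribed symbol. In particular, {\it the Koszul bracket of an odd Poisson
algebra has a generating operator if and only if the bracket of the algebra
itself has one}.

\medskip\noindent
{\bf Example 3.} Let $\A$ be spanned by $1,x,\eta$, of degrees $0,2,3$, with
$x^2=x\eta=\eta^2=0$. Put $\{x,x\}=\eta$, and let the other brackets of basis
elements vanish. This is a Poisson bracket of degree $-1$. For $f=g=x$ and
$v=e$, condition (\ref{sym}) reads $-2x\,\delta(xe)=\pm2\eta$. This is
impossible, since $x\A=\K x$. So the Koszul bracket has no generating operator
at all.

\medskip
The derivations $B(jw,\cdot)$ are the Lie derivatives of forms along the
hamiltonian operators $P(w)$. A generating operator is called {\it invariant}
if it commutes with all of them. This is the least one can ask of a canonical
operator.

\begin{theorem}\label{tI}
If $\alpha$ is even, then $\Ll^0_P$ is an invariant generating operator of
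square zero. If $\alpha$ is odd and an invariant generating operator exists,
then
\begin{equation}\label{cyc}
\rho_{P(w)}(f)\Lambda_P(g,h;v)+\rho_{P(w)}(g)\Lambda_P(h,f;v)
+\rho_{P(w)}(h)\Lambda_P(f,g;v)=0
\end{equation}
for all $f,g,h\in\A$ and $v,w\in L$.
\end{theorem}
\begin{pf}
For even $\alpha$ we have $B(jw,\cdot)=\Ll^0_{P(w)}$, and the first statement
follows from (C1) and $[P,P(w)]=0$.

Let $\alpha$ be odd and let $\partial$ be invariant. Evaluating the commutator
of the odd operators $B(jw,\cdot)$ and $\partial$ on $jv$, we get
\[
\rho_{P(w)}\delta(v)=-\delta(P(w,v)).
\]
The right-hand side is symmetric, so
$\rho_{P(w)}\delta(v)=\rho_{P(v)}\delta(w)$. The last expression is of first
order in $v$. Hence the triple commutator of $\rho_{P(w)}\circ\delta$ with
$f,g,h$ vanishes. By (\ref{sym}),
$[[\delta,f],g]=2\Lambda_P(f,g;\cdot)$, and this map is $\A$-linear. So the
triple commutator is twice the left-hand side of (\ref{cyc}).
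\end{pf}

\begin{corollary}\label{cI}
Let $\A=A(E)$ carry the Schouten-Jacobi bracket of an ordinary Jacobi
algebroid whose anchor is not identically zero. Then the Koszul bracket of
this graded Jacobi algebra has generating operators of square zero, but it has
no invariant generating operator.
\end{corollary}
\begin{pf}
Here $\alpha=-1$. A Berezinian volume gives an action of weight 1 on $\A$, as
in Corollary \ref{cC}. It yields a calculus, and so a generating operator
$\Ll_P$ of square zero.

Choose $Y\in\Sec(E)\subset\A$ and $f\in C^\infty(M)$ such that the derivative
$s$ of $f$ along the anchor of $Y$ is non-zero. Write (\ref{cyc}) for the
triple $(f,f,Y)$, with $v=e$ and $w=eY$. We have $\rho_{P(w)}(f)=\pm s$ and
$\Lambda_P(f,Y;e)=\pm s$, while $\Lambda_P(f,f;e)=0$ by degree. The two
remaining terms are equal, so (\ref{cyc}) would give $2s^2=0$.
\end{pf}

\noindent
For $E=TM$ and $\Phi=0$ this reflects the known absence of an invariant volume
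element on an odd symplectic manifold (cf. \cite{KV}).

\section{Conclusions}

The Cartan-Jacobi calculus and the Lichnerowicz-Jacobi homology of \cite{GM}
do not depend on smoothness. They exist over every graded commutative algebra,
provided that the degree of the brackets is even. In odd degree they meet an
obstruction, the symmetric part of a biderivation, and it is removed by taking
coefficients in a right module. When the anchor has no zeros, weighted
cocycles account for all calculi on scalar forms.

For algebroids whose anchor has zeros there can be further calculi, as Example
2 shows, and we have not classified them. Neither have we treated Jacobi
bialgebroids which are not triangular.

\begin{thebibliography}{LLMP}

\bibitem[Br]{Br} J.-L.~Brylinski, A differential complex for Poisson
manifolds, {\it J. Differential Geom.} {\bf 28} (1988), 93--114.

\bibitem[DM]{DM} P.~Deligne, J.~W.~Morgan, Notes on supersymmetry (following
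Joseph Bernstein), in: {\it Quantum Fields and Strings: A Course for
Mathematicians}, Vol.~1, Amer. Math. Soc., 1999.

\bibitem[DWL]{DWL} M.~De Wilde, P.~Lecomte, Cohomology of the Lie algebra of
smooth vector fields of a manifold, associated to the Lie derivative of smooth
forms, {\it J. Math. Pures Appl.} {\bf 62} (1983), 197--214.

\bibitem[ELW]{ELW} S.~Evens, J.-H.~Lu, A.~Weinstein, Transverse measures, the
modular class and a cohomology pairing for Lie algebroids, {\it Quart. J.
Math.} {\bf 50} (1999), 417--436.

\bibitem[GM1]{GM1} J.~Grabowski, G.~Marmo, Jacobi structures revisited, {\it
J. Phys. A} {\bf 34} (2001), 10975--10990.

\bibitem[GM]{GM} J.~Grabowski, G.~Marmo, The graded Jacobi algebras and
(co)homology, {\it J. Phys. A} {\bf 36} (2003), 161--181. Statements are
numbered as in arXiv:math/0207017.

\bibitem[GMM]{GMM} J.~Grabowski, G.~Marmo, P.~W.~Michor, Homology and modular
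classes of Lie algebroids, {\it Ann. Inst. Fourier} {\bf 56} (2006), 69--83.

\bibitem[Hu]{Hu} J.~Huebschmann, Lie-Rinehart algebras, Gerstenhaber algebras
and Batalin-Vilkovisky algebras, {\it Ann. Inst. Fourier} {\bf 48} (1998),
425--440.

\bibitem[ILMP]{ILMP} D.~Iglesias, B.~L\'opez, J.~C.~Marrero, E.~Padr\'on,
Triangular generalized Lie bialgebroids: homology and cohomology theories,
{\it Banach Center Publ.} {\bf 54} (2001), 111--133.

\bibitem[IM]{IM} D.~Iglesias, J.~C.~Marrero, Generalized Lie bialgebroids and
Jacobi structures, {\it J. Geom. Phys.} {\bf 40} (2001), 176--199.

\bibitem[KV]{KV} H.~M.~Khudaverdian, Th.~Voronov, On odd Laplace operators,
{\it Lett. Math. Phys.} {\bf 62} (2002), 127--142.

\bibitem[KSM]{KSM} Y.~Kosmann-Schwarzbach, J.~Monterde, Divergence operators
and odd Poisson brackets, {\it Ann. Inst. Fourier} {\bf 52} (2002), 419--456.

\bibitem[Kz]{Kz} J.-L.~Koszul, Crochet de Schouten-Nijenhuis et cohomologie,
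{\it Ast\'erisque}, hors s\'erie (1985), 257--271.

\bibitem[LOTV]{LOTV} H.~V.~L\^e, Y.-G.~Oh, A.~G.~Tortorella, L.~Vitagliano,
Deformations of coisotropic submanifolds in Jacobi manifolds,
arXiv:1410.8446.

\bibitem[LLMP]{LLMP} M.~de Le\'on, B.~L\'opez, J.~C.~Marrero, E.~Padr\'on,
Lichnerowicz-Jacobi cohomology and homology of Jacobi manifolds: modular class
and duality, arXiv:math/9910079.

\bibitem[Ro]{Ro} A.~Rovi, Hopf algebroids associated to Jacobi algebras,
arXiv:1311.4181.

\bibitem[Sc]{Sc} M.~Scheunert, Generalized Lie algebras, {\it J. Math. Phys.}
{\bf 20} (1979), 712--720.

\bibitem[Sk]{Sk} S.~Skryabin, Degree one cohomology for the Lie algebras of
derivations, {\it Lobachevskii J. Math.} {\bf 14} (2004).

\bibitem[Va]{Va} I.~Vaisman, The BV-algebra of a Jacobi manifold, {\it Ann.
Polon. Math.} {\bf 73} (2000), 275--290.

\bibitem[Vi]{Vi} L.~Vitagliano, Representations of homotopy Lie-Rinehart
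algebras, arXiv:1304.4353.

\bibitem[Xu]{Xu} P.~Xu, Gerstenhaber algebras and BV-algebras in Poisson
geometry, {\it Comm. Math. Phys.} {\bf 200} (1999), 545--560.

\end{thebibliography}

\end{document}
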